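\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4}

\newcommand{\E}{\mathrm{E}}
\newcommand{\hE}{\hat{\mathrm{E}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\km}{k_{\rm min}}

\begin{document}

\title{Corrections to scaling for the $A+A\to0$ reaction on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the reaction $A+A\to0$ on the largest cluster of a quenched random network of infinite size, with any minimum degree $\km$. We prove that the time needed to reach a given density equals an explicit integral, up to an additive error that is polylogarithmic in that time. For $P(k)\sim k^{-\gamma}$ the decay exponent is $1/(\gamma-2)$ when $2<\gamma<3$ and $1$ when $3\le\gamma<4$, for both versions of the configuration model and every $\km$. The local slope approaches this value with a correction $t^{-(3-\gamma)/(\gamma-2)}$ for $5/2<\gamma<3$, $1/\ln t$ for $\gamma=3$, and $t^{3-\gamma}$ for $3<\gamma<4$. We determine the amplitudes and the correction coefficients, through which $\km$ enters.
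\end{abstract}

\maketitle

Reactions between diffusing particles are unusually fast on scale-free networks, whose degrees follow the law
\begin{equation}\label{Pk}
P(k)=p_0k^{-\gamma},\qquad k\ge\km .
\end{equation}
For $A+A\to0$, Gallos and Argyrakis \cite{GA1} observed that the density $\rho$ decays as $1/\rho\sim t^f$ with $f>1$. The mean-field theory of Catanzaro et al.\ \cite{CBPS} gives $f=1/(\gamma-2)$ for $2<\gamma<3$, $1/\rho\sim t\ln t$ for $\gamma=3$, and $f=1$ for $\gamma>3$. Gallos and Argyrakis \cite{GA2} then compared the configuration model (CM), which has the natural degree cutoff, with its uncorrelated version (UCM) \cite{UCM}, which has cutoff $N^{1/2}$. With $N=10^6$ nodes, their fitted exponents depended on the model and on $\km$. At $\gamma=3$ the form $t\ln t$ described $\km=2$ but not $\km=1$. They noted that no theory accounted for the role of $\km$.

The later treatments of this reaction on scale-free networks that we know of are also of mean-field type \cite{later}. Rigorous results concern the leading term, on lattices \cite{BG,BK} and on other graphs. The closest is that of Hermon, Li, Yao and Zhang \cite{HLYZ}. They proved the $1/t$ law, with its constant, for coalescing particles that cross each link at unit rate on the CM with degrees between $3$ and a fixed bound, and they left power-law degrees open. Corrections to scaling on lattices are discussed in Ref.~\cite{Hofmann}.

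In this Report we allow leaves and infinite degree variance, and we go beyond the leading term. We find the density with a relative error $t^{-1}$ times a power of $\ln t$. This is accurate enough to give the slow corrections that a power-law fit picks up. All results are analytic.

The network is a uniformly random simple graph with prescribed degrees, whose distribution and mean converge to those of a law $P$ on $k\ge1$ as $N\to\infty$. This covers the CM and the UCM. We assume only that
\begin{equation}\label{ass}
\langle k^{1+\delta}\rangle<\infty\ \text{ for some }\delta\in(0,1],\qquad \langle k(k-2)\rangle>0 .
\end{equation}
Each node of the largest cluster is initially occupied independently with probability $\rho_0\in(0,1/2]$. A particle jumps at rate $1$ to a uniformly chosen neighbor, and two particles on the same node annihilate.

Consider the random tree whose root $o$ has degree law $P$ and whose other nodes have independent degrees with law $Q(k)=kP(k)/\langle k\rangle$. The subtree hanging from a neighbor of $o$ is called a \emph{branch}. It is finite with probability $x<1$, the smallest nonnegative root of $x=\sum_kQ(k)x^{k-1}$. Let $I$ be the event that the tree is infinite, and set
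\[
S=\Pr(I)=\langle1-x^k\rangle,\qquad \mu=\E[k_o\one_I]=\langle k(1-x^k)\rangle .
\]
The frequency of any finite neighborhood in the largest cluster converges in probability to its probability in this tree conditioned on $I$ \cite{BR}. Particles that make more than $n$ jumps by time $t$ have a density that vanishes as $n\to\infty$. Hence, at each fixed $t$, the mean density on the largest cluster converges to $\rho(t)=\Pr(o\text{ occupied}\mid I)$. In particular the CM and the UCM have the same limit. We use the rescaled density and the local slope
\[
u(t)=\frac{2S}{\mu}\,\rho(t),\qquad f(t)=t\,\frac{\rho(t)-\rho(t+1)}{\rho(t)} .
\]

The answer involves only one and two walkers. Let $\tau\in(0,\infty]$ be the time that a walker started at the top of a random branch needs to reach the node from which the branch hangs. Put $\theta=\Pr(\tau=\infty)$. The \emph{ideal hub} is a single site with a clock that rings at rate $1$. Each ring sends the content of the site away, to come back after an independent copy of $\tau$. A ring with $\tau=\infty$ is an \emph{exit}. A particle placed on the site at any time eventually leaves through some exit. For a typical exit, let $W/\theta$ be the Lebesgue measure of the set of times that lead to it, and define
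\begin{equation}\label{phi}
\varphi(z)=\theta\,\langle zW-1+e^{-zW}\rangle .
\end{equation}
Next, let $e_k$ be the probability, given $k_o=k$, that independent walkers started at $o$ and at a uniform neighbor of $o$ never meet. We show below that $\theta>0$, that $W$ has mean $1$ and finite moments, and that $e_k$ has a limit $e_\infty$ with
\begin{equation}\label{ek}
e_\infty=\frac{\theta}{2}\langle W^2\rangle\ge\theta,\qquad |e_k-e_\infty|\le\frac{3-2\theta}{\theta^2k}.
\end{equation}
The following sum therefore converges:
\begin{equation}\label{Psi}
\Psi(u)=\sum_kP(k)\left[\varphi(ku)+(e_k-e_\infty)k^2u^2\right].
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Under (\ref{ass}) there are constants $u_*>0$ and $C$ such that, as $t\to\infty$,}
\begin{equation}\label{main}
t=\mu\int_{u(t)}^{u_*}\frac{dv}{\Psi(v)}+O(\ln^Ct),\qquad
f(t)=\frac{t\,\Psi(u(t))}{\mu\,u(t)}\left[1+O\!\left(\frac{\ln^Ct}{t}\right)\right].
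\end{equation}

If returns are ignored, so that $S=\theta=e_k=1$, then $W$ is exponential and $\varphi(z)=z^2/(1+z)$. The equation $\mu\dot u=-\Psi(u)$ then becomes the rate equation of Ref.~\cite{CBPS}. If $\langle k^3\rangle<\infty$, for example with any fixed cutoff, the theorem gives $1/\rho=2S\langle k^2e_k\rangle t/\mu^2+O(\ln^Ct)$.

For the power law (\ref{Pk}) with $\gamma\ne3$, define
\begin{equation}\label{ab}
a=p_0\,\theta\,\Gamma(1-\gamma)\langle W^{\gamma-1}\rangle,\qquad
b=p_0\Big[e_\infty\zeta(\gamma-2,\km)+\sum_{k\ge\km}k^{2-\gamma}(e_k-e_\infty)\Big],
\end{equation}
where $\zeta$ is the analytically continued Hurwitz function. For $\gamma=3$, define instead
\begin{equation}\label{ab3}
a=p_0e_\infty,\qquad
b=p_0\Big[e_\infty\Big(\frac32-\sum_{1\le k<\km}\frac1k\Big)-\frac\theta2\langle W^2\ln W\rangle+\sum_{k\ge\km}\frac{e_k-e_\infty}{k}\Big].
\end{equation}

\medskip\noindent\textbf{Corollary.} \emph{Let $P$ be given by (\ref{Pk}), with $\langle k(k-2)\rangle>0$. For $\gamma<3$ put $t_0=\mu/[(\gamma-2)a]$.}

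\emph{(i) If $2<\gamma\le5/2$, then}
\[
\frac1u=\Big(\frac t{t_0}\Big)^{\frac1{\gamma-2}}\Big[1+O\Big(\frac{\ln^Ct}{t}\Big)\Big],\qquad f(t)=\frac1{\gamma-2}+O\Big(\frac{\ln^Ct}{t}\Big).
\]

\emph{(ii) If $5/2<\gamma<3$, then with $\sigma=(3-\gamma)/(\gamma-2)$ and $B=b/[(2\gamma-5)a]$,}
\[
\frac1u=\Big(\frac t{t_0}\Big)^{\frac1{\gamma-2}}\Big[1+(B+o(1))\Big(\frac t{t_0}\Big)^{-\sigma}\Big],\qquad
f(t)=\frac1{\gamma-2}-(\sigma B+o(1))\Big(\frac t{t_0}\Big)^{-\sigma}.
\]
\emph{Here $B<0$ if $\km\ge5$, and also for every $\km$ if $\gamma$ is close enough to $3$.}

\emph{(iii) If $\gamma=3$, then}
\[
\frac1u=\frac{at}{\mu}\Big[\ln t+\ln\ln t+\ln\frac a\mu+\frac ba-1+o(1)\Big],\qquad f(t)=1+\frac{1+o(1)}{\ln t}.
\]

\emph{(iv) If $3<\gamma<4$, then $B=a/[(4-\gamma)b]$ is negative, and}
\[
\frac1u=\frac{bt}\mu\Big[1+(B+o(1))\Big(\frac{bt}\mu\Big)^{3-\gamma}\Big],\qquad
f(t)=1+\big((\gamma-3)|B|+o(1)\big)\Big(\frac{bt}\mu\Big)^{3-\gamma}.
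\]

We now turn to the proof. As in the method of van den Berg and Kesten \cite{BK}, we restart the system from independent particles a time $T$ before measuring its reaction rate. The high accuracy has two sources. We can take $T$ polylogarithmic in $t$, and a discrepancy matters only if the particle involved takes part in a second collision.

Constants $C,c>0$ depend only on $P$ and $\rho_0$. The symbol $\eps_t$ denotes a function $C\exp(-t^c)$, which may change from line to line. We put $g(z)=z\min(1,z)$ and $q(u)=\langle k\min(1,ku)\rangle$. Then, for $u\le1$,
\[
\langle g(ku)\rangle=uq(u),\qquad u\le q(u)\le Cu^\delta,\qquad q(2u)\le2q(u).
\]
Let $\hE$ be the expectation weighted by $k_o\one_I/\mu$, let $\|\cdot\|_p$ be the corresponding norms, and let $o'$ be a uniform neighbor of $o$. All the randomness of the dynamics is encoded in independent marks on nodes and links. The marked tree satisfies the mass-transport principle \cite{AL}. In particular, $(o,o')$ and $(o',o)$ have the same law under $\hE$. The transition probabilities satisfy $k_vp_t(v,y)=k_yp_t(y,v)$. For a function $F$ of the marked tree seen from a node, we write $\Pi_tF(v)=\sum_yp_t(v,y)F(y)$. This is a self-adjoint Markov semigroup under $\hE$.

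We first pass to coalescing particles by the usual thinning \cite{Arratia}. Draw arrows from each node $v$ to each of its neighbors at rate $1/k_v$. Let $A_t(v)$ be the set of nodes whose path along the arrows is at $v$ at time $t$. Under annihilation, $v$ is occupied when $A_t(v)$ initially held an odd number of particles. Produce the initial state by occupying nodes with probability $2\rho_0$ and deleting each particle with probability $1/2$. Then $v$ is occupied with half the probability that it has in the coalescing system $\eta_t$ of initial density $2\rho_0$. Thus
\[
u(t)=\hE[\eta_t(o)/k_o].
\]
By mass transport, $\mu[u(t)-u(t+1)]$ is the mean number of mergers at $o$ during $[t,t+1]$, counted on $I$.

We will often let a particle that jumps onto an occupied node continue as an independent, noninteracting walker, called a \emph{ghost}. Live particles sit on different nodes and so use different arrows. Hence all the paths, live or ghost, are independent walks.

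In the \emph{Poisson start} with parameter $u$, node $v$ receives an independent Poisson number of particles with mean $uk_v$, of which one is kept alive. Let $\Lambda_T(u)$ be the mean number of mergers at $o$ during $(T,T+1]$ for this start, counted on $I$. The free walkers are stationary and include the live ones. The merger rate at $o$ is therefore at most $(1-e^{-uk_o})\sum_{y\sim o}(uk_y)/k_y\le g(uk_o)$, and
\begin{equation}\label{upper}
\Lambda_T(u)\le uq(u).
\end{equation}

We need the crude bounds
\begin{equation}\label{crude}
c\,t^{-1/\delta}\le u(t)\le3t^{-1/2}\qquad(t\ge1).
\end{equation}
For the lower bound, take a Poisson start with small parameter $\lambda$ and keep only its particles on nodes occupied by $\eta_0$. Monotonicity and (\ref{upper}) give $\mu u(t)\ge c\lambda-Ct\lambda^{1+\delta}$. Now choose $\lambda$ to be a small multiple of $t^{-1/\delta}$.

For the upper bound, $A_t(o)$ has the law of a voter-model cluster. Across each boundary link $(v,y)$, with $v$ inside, the cluster loses $v$ at rate $1/k_v$ and gains $y$ at rate $1/k_y$. Its total degree $V$ is thus a martingale. Let $\chi(V)=V(2K-V)$ for $V\le K$ and $\chi(V)=K^2$ otherwise. While $0<V<K$ there is a boundary link, so this concave function has drift at most $-k_v^2/k_v\le-1$. The mean time to leave $(0,K)$ is then at most $2Kk_o$, and $V$ reaches $K$ with probability at most $k_o/K$. Taking $K=\sqrt t$ gives $\Pr(A_t(o)\neq\emptyset)\le3k_o/\sqrt t$ on every infinite tree.

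The first lemma says that diffusion averages out any function of the environment, despite the chains and dead ends that occur for $\km\le2$. It rests on a weak Poincar\'e inequality in the sense of Ref.~\cite{RW}. Related expansion properties of marked trees are studied in Ref.~\cite{JT}, and return probabilities in Ref.~\cite{HMT}.

\medskip\noindent\textbf{Lemma 1.} \emph{For every function $F$ of the marked tree, $\|\Pi_tF-\hE F\|_2\le\eps_t\|F\|_4$.}

\smallskip\noindent\emph{Proof.} We start with the classical expansion estimate for a random pairing of $M$ stubs with all degrees at least $3$. Let $H$ be the binary entropy, in natural logarithms. There are at most $M/3$ nodes, so at most $e^{MH(n/M)/3}$ sets of nodes have total degree $n\le M/2$. A given set of $i$ stubs is paired within itself with probability
\[
\binom{M/2}{i/2}\Big/\binom Mi\le\binom Mi^{-1/2}\le(8i)^{1/4}e^{-MH(i/M)/2}.
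\]
There are at most $e^{nH(0.01)}$ ways to choose $n/100$ or fewer of $n$ stubs. Also $H(0.99y)\ge0.99H(y)$ and $MH(n/M)\ge n\ln(M/n)$. The mean number of such node sets with at most $n/100$ outgoing links is therefore at most $(8n)^{1/4}e^{0.06n}(n/M)^{0.16n}$. The sum over $n\le M/2$ tends to zero. By Cheeger's inequality, the spectral gap exceeds a positive constant with high probability.

Apply this to a bounded local function of the marked graph and let $M\to\infty$. For the limiting tree, of any finite mean degree and minimum degree at least $3$, we get
\begin{equation}\label{gap}
\Var\,F\le C\,\hE[F(o)-F(o')]^2 .
\end{equation}
By approximation in $L^2$, this holds for all bounded $F$.

In our tree, call a node a \emph{junction} if $j\ge3$ of its links lead to infinite subtrees. Cutting at the junctions divides the links into finite \emph{pieces}, each attached to one or two junctions. We use the standard decomposition of a supercritical branching process into infinite lines and finite subtrees \cite{LP}. Seen from a junction, the junctions and the paths between them form a tree of the same type as ours, the \emph{kernel}. Its degree law is proportional to $\sum_kP(k)\binom kj(1-x)^jx^{k-j}$ for $j\ge3$. Given the kernel, the pieces are independent decorations of its nodes and links, and can be regarded as marks. So (\ref{gap}) applies on the kernel.

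The paths between junctions have geometric lengths. Since $x<1$, the number of finite subtrees at a node that is not a junction has an exponential tail, and so has the size of a finite subtree. Hence the piece containing a given link, of the tree or of the kernel, has more than $\ell$ links with probability at most $Ce^{-c\ell}$. Call a piece \emph{good} if it has at most $\ell$ links and $k\le\ell j$ at its junctions. Given $k$, the number $j$ is binomial with parameters $k$ and $1-x$. A binomial tail bound and mass transport then show that the piece containing $(o,o')$ is good with probability at least $1-Ce^{-c\ell}$.

Put $\mathcal D(F)=\frac12\hE[F(o)-F(o')]^2$. On a good piece, compare $F(o)$ with the value at one of its junctions, using the Cauchy--Schwarz inequality along a path of at most $\ell$ links. Each link serves at most $2\ell$ directed links, and each junction at most $2\ell k\le2\ell^2j$. Mass transport gives
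\[
\Var\,F\le C\ell^2\left[\mathcal D(F)+\Var_{\rm ker}F\right]+Ce^{-c\ell}\|F\|_\infty^2 ,
\]
where $\Var_{\rm ker}$ is the variance on the kernel, weighted by $j$. Equation (\ref{gap}) and the same path bound give $\Var_{\rm ker}F\le C\ell\,\mathcal D(F)+Ce^{-c\ell}\|F\|_\infty^2$. Therefore
\[
\Var\,F\le C\ell^3\mathcal D(F)+Ce^{-c\ell}\|F\|_\infty^2 .
\]
Since $\frac d{dt}\Var\,\Pi_tF=-2\mathcal D(\Pi_tF)$, it follows that $\Var\,\Pi_tF\le(e^{-ct/\ell^3}+Ce^{-c\ell})\|F\|_\infty^2$. Take $\ell=t^{1/4}$. Finally, truncating $F$ at height $K\|F\|_4$ changes it by at most $\|F\|_4/K$ in $L^2$. Optimizing over $K$ proves the lemma. \hfill$\square$

\medskip
Taking for $F$ independent random signs on the nodes, we obtain
\begin{equation}\label{l2}
\hE\sum_yp_t(o,y)^2\le\eps_t .
\end{equation}
A walker that reaches a node stays there for a mean time $1$, and two walkers that meet stay together for a mean time $1/2$. Integrate (\ref{l2}) over time and use the Cauchy--Schwarz inequality. Under $\hE$, the following events then have probability at most $\eps_t$: a walker from $o'$ is at $o$ at some time after $t$; walkers from $o$ and $o'$ are together at some time after $t$.

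The first bound implies $\theta>0$. It also gives $\Pr(t<\tau<\infty)\le\eps_t$, because the two sides of a link are independent branches and the side of $o$ is infinite with probability $1-x$. The second bound implies that $e_k>0$ for some $k$ with $P(k)>0$. Indeed, with positive probability the tree has two nodes from which walkers can avoid each other forever. This position can be reached from an adjacent pair without a meeting, and by mass transport such a pair occurs at the root with positive probability.

We next collect the properties of the ideal hub. The time $D$ from the entry of a particle to its exit is a sum of a geometric number of terms with tails $\eps_t$, so $\Pr(D>t)\le\eps_t$. Exits occur at rate $\theta$ and each entry time leads to exactly one exit, so $\langle W\rangle=1$. A set in $(0,\infty)$ of measure $y$ satisfies $y^n\le n\int r^{n-1}dr$, with the integral taken over the set. This gives $\theta\langle(W/\theta)^n\rangle\le n\langle D^{n-1}\rangle<\infty$. By Jensen's inequality and these moment bounds,
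\begin{equation}\label{phib}
c\,g(z)\le\varphi(z)\le Cg(z),\qquad 0\le\varphi'(z)\le C\min(1,z).
\end{equation}
Suppose that particles enter at rate $\theta z$ and merge when they meet on the hub. An exit then collects a Poisson number of them with mean $zW$. So $\varphi(z)$ is the stationary merger rate.

Let $e_k(r)$ be the probability, given $k_o=k$, that $I$ holds and the walkers from $o$ and $o'$ do not meet by time $r$. Let $e_\infty(r)$ be the same probability for two independent walkers on the ideal hub, one starting on it and one starting an excursion. We \emph{define} $e_\infty=e_\infty(\infty)$. Then $e_\infty\ge\theta$ and $e_\infty(r)-e_\infty\le\eps_r$.

The real and ideal pairs can be coupled to agree unless two excursions choose the same branch. The total number $n$ of ideal excursions is a sum of two independent geometric variables with mean $1/\theta$, so $\E\binom n2=(3-2\theta)/\theta^2$. This proves the second bound in (\ref{ek}), and also $|e_k(r)-e_\infty(r)|\le C/k+x^k\le C/k$. The bound on late meetings gives $\langle k[e_k(r)-e_k]\rangle\le\eps_r$. Splitting the sum below at $k=K$ bounds it by $K\eps_r+CK^{-\delta}$, and hence
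\begin{equation}\label{late}
\sum_kP(k)k^2\,\big|e_k(r)-e_\infty(r)-(e_k-e_\infty)\big|\le\eps_r .
\end{equation}

The second lemma evaluates the reaction rate for the Poisson start.

\medskip\noindent\textbf{Lemma 2.} \emph{For $u\le1$ and $T\ge2$, $\Lambda_T(u)=\Psi(u)+O\big(T^6uq(u)^2+\eps_T\big)$. Moreover $e_\infty=\theta\langle W^2\rangle/2$.}

\smallskip\noindent\emph{Proof.} Fix $k_o=k$. Put $z=ku$, $\nu=z(T+2)$ and $q=q(u)$, and let $L$ be the number of mergers at $o$ during $(T,T+1]$. Given the tree, the free paths on $[0,T+1]$ form a Poisson process. Those that avoid $o$, the \emph{outsiders}, are independent of those that visit it.

By reversibility, the visitors can be generated from \emph{candidates}. A Poisson number of candidates, with mean $z$, sit at $o$ at time $0$, and further ones arrive at rate $z$. A candidate arriving at time $r$ runs an excursion backward in time, and is discarded if that excursion reaches $o$ within time $r$. Every candidate then alternates holding periods at $o$ with forward excursions. The number $m$ of candidates is Poisson with mean $\nu$ and is independent of the branches.

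Give each candidate one \emph{slot} for its backward excursion, and one for each of its successive holding periods that fits into a total time $T+1$. The numbers of slots are independent, with second moment $O(T^2)$. Each slot chooses one of the $k$ branches uniformly and runs its excursion there.

We couple this with an ideal system that has the same candidates and holding periods, and in which particles interact only at $o$. A slot whose branch is chosen by no other slot keeps its excursion. Every other slot gets an excursion in a fresh, independent branch. The ideal excursion times are then independent copies of $\tau$. Let $L^{\rm id}$ count the ideal mergers during $(T,T+1]$.

The ideal system is an ideal hub with a Poisson number of initial particles, of mean $z$, and with entry rate $z\Pr(\tau>r)$ at time $r$. Couple it to the stationary hub by using the same rings and common entries at rate $\theta z$ after time $0$. Each remaining particle changes the count by at most one, and only if it has not exited by time $T$. The tails of $\tau$ and $D$ give
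\begin{equation}\label{id}
\E L^{\rm id}=\varphi(z)+O(z\eps_T).
\end{equation}

Call a candidate \emph{bad} if one of its slots shares a branch with another slot, or if within time $T+1$ one of its excursions visits a node that an outsider visits. Let $J$ be the number of bad candidates. Given the tree, some outsider visits $v$ with probability at most $\min\{1,(T+2)uk_v\}$. One excursion discovers on average at most $T+2$ nodes, and the degree of each has law $Q$ independently of the past. So it touches an outsider's path with probability $O(T^2q)$, and
\begin{equation}\label{J}
\E[J\mid m]\le C\left(T^2m^2/k+T^3mq\right).
\end{equation}

If $J=0$, no visitor meets anything away from $o$, and $L=L^{\rm id}$. In general, let $Y$ be the number of live particles that reach $o$ for the first time during $(T,T+1]$. Let $R$ be the number of live departures from $o$ during $[0,T+1]$. At most $R$ live arrivals are returns, and at most $R+1$ live arrivals find $o$ empty. Thus $|L-Y|\le R+1$, and the same holds in the ideal system. A candidate that is not bad contributes equally to $Y$ and $Y^{\rm id}$. Therefore
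\[
|L-L^{\rm id}|\le J+(R+R^{\rm id}+2)\one_{J\ge1}.
\]
Both $R$ and $R^{\rm id}$ are dominated by Poisson variables with mean $T+1$, so values above $4T$ contribute $\eps_T$. Also $L\le m$, and $I$ fails with probability $x^k\le C/k$, independently of $m$. For the Poisson variable $m$ we have
\[
\E[m^2;m\ge3]\le C\nu^2\min(1,\nu)\le CT^3ku\,g(z),\qquad \E[m;m\ge2]\le CT^2g(z).
\]
Using (\ref{J}) and $u\le q$, we conclude that
\begin{equation}\label{three}
\big|\E[L\one_I-L^{\rm id};m\ge3]\big|\le CT^6q\,g(z)+\eps_T .
\end{equation}

For $m\le1$ there are no mergers at $o$. For $m=2$, let $L^{(2)}\in\{0,1\}$ be the count with the outsiders removed. Replacing $L$ by $L^{(2)}$ costs $O(T^3q)\Pr(m=2)=O(T^5qg(z))$. The coupling gives $\E[L^{(2)}\one_I-L^{\rm id}\mid m=2]=O(T^2/k)$. In the term containing this difference we may therefore replace $\Pr(m=2)=e^{-\nu}\nu^2/2$ by $\nu^2/2$, at a cost $O(T^5ug(z))$.

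Among free walkers, jumps from a neighbor $y$ onto another walker at $o$ occur at rate $(uk)(uk_y)/k_y$. Such a jump at time $r$ is the first meeting of the pair if the two reversed paths do not meet within time $r$. Summing over $y$, we get
\begin{equation}\label{two}
\frac{\nu^2}2\E[L^{(2)}\one_I\mid m=2]=z^2\int_T^{T+1}e_k(r)\,dr,\qquad
\frac{\nu^2}2\E[L^{\rm id}\mid m=2]=z^2\int_T^{T+1}e_\infty(r)\,dr .
\end{equation}
The second identity follows from the first on dividing by $z^2$ and letting $k\to\infty$. Equations (\ref{id}), (\ref{three}) and (\ref{two}) yield
\[
\E[L\one_I\mid k_o=k]=\varphi(z)+z^2\int_T^{T+1}[e_k(r)-e_\infty(r)]\,dr+O\big(T^6q\,g(z)+(1+z)\eps_T\big).
\]
Averaging over $k$ and using (\ref{late}) proves the first claim.

For $z\le1/T$, (\ref{two}) gives $\E L^{\rm id}=z^2(e_\infty+O(\eps_T))+O(T^3z^3)$. Equation (\ref{id}) gives $\E L^{\rm id}=\theta\langle W^2\rangle z^2/2+O(z^3+z\eps_T)$. Take $z=\eps_T^{1/2}$ and let $T\to\infty$ to obtain the second claim. \hfill$\square$

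\medskip
The third lemma compares the true system with the Poisson start.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $T\ge2$ and $s\ge2T$. Put $u=u(s-2T)$ and $w=u(s-2T)-u(s-T)$. Then}
\begin{equation}\label{close}
-\eps_T\le\Lambda_T(u)-\mu[u(s)-u(s+1)]\le4wq(u)+\eps_T/u .
\end{equation}

\noindent\emph{Proof.} Shift time so that $s$ becomes $T$, and put $F=\eta_{-T}/k\le1$. Keep the ghosts created during $(-T,0]$. Let $\eta^{\rm g}$ count them at time $0$, and put $\eta^+=\eta_0+\eta^{\rm g}$. Then $\hE[\eta^+(o)/k_o]=u$ and $\hE[\eta^{\rm g}(o)/k_o]=w$. Given the tree and $\eta_{-T}$, the variable $\eta^+(v)$ is a sum of independent indicators, with total mean $k_v\Pi_TF(v)\le k_v$. So $\eta^+/k$ and $\eta^{\rm g}/k$ have bounded fourth moments. From time $0$ on, let all these particles follow the arrows and coalesce.

We first compare $\eta^+$ with the Poisson start. Now let $A_r(v)$ refer to the arrows during $(0,r]$, which are independent of $\eta^+$. The merger rate at $o$ at time $r$ is the sum of $1/k_y$ over the neighbors $y$ for which both $A_r(o)$ and $A_r(y)$ contain a particle at time $0$. These two sets are disjoint. Call their union $A$.

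Condition on the tree, on $\eta_{-T}$ and on the two sets. By Le Cam's inequality \cite{LeCam}, the two particle numbers are within total variation distance $\sum_vp_T(v,A)^2$ of independent Poisson variables with the same means. Put $\omega(v)=[\sum_yp_T(v,y)^2]^{1/2}$. By reversibility and Minkowski's inequality, this distance is at most $[\sum_{v\in A}k_v\omega(v)]^2$. The means differ from those of the Poisson start by at most $\sum_{v\in A}k_v|\Pi_TF(v)-u|$. The probability that both sets are hit therefore changes by at most
\[
\min\Big\{1,\sum_{v\in A}k_vh(v)\Big\},\qquad h=\omega+|\Pi_TF-u| .
\]
Lemma 1 and (\ref{l2}) give $\hE h\le\eps_T$. Averaged over the arrows, $\sum_{v\in A_r(o)}k_vh(v)$ equals $k_o\Pi_rh(o)$, and likewise at $y$. So for every $K$ the mean merger rates differ by at most
\[
2\mu\,\hE\min\{1,k_o\Pi_rh(o)\}\le C(K\eps_T+K^{-\delta}).
\]
Hence the mean number of mergers of $\eta^+$ at $o$ during $(T,T+1]$, counted on $I$, is $\Lambda_T(u)+O(\eps_T)$.

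We now remove the ghosts. Rank the particles, with all ghosts below all the others, and let the higher rank survive each merger. The mergers of $\eta^+$ are those of the true system together with the deaths of ghosts. It remains to bound the mean number of ghost deaths at $o$ during $(T,T+1]$.

Put $G_r=\Pi_r(\eta^{\rm g}/k)$ and $Z_r=\Pi_r(\eta^+/k)$. Given the state at time $0$, the mean number of ghost paths at $v$ at time $r$ is $k_vG_r(v)$, and that of all paths is $k_vZ_r(v)$. For $r\ge T$, Lemma 1 gives $\|G_r-w\|_2\le\eps_T$ and $\|Z_r-u\|_2\le\eps_T$.

A ghost dies at its first meeting with some other path, and two paths are independent until they meet. The deaths at roots with $k_o\le1/u$ thus contribute at most
\[
\mu\int_T^{T+1}\hE\Big[k_o\one_{k_o\le1/u}\big(G_r(o)Z_r(o')+G_r(o')Z_r(o)\big)\Big]dr\le2wq(u)+\eps_T/u .
\]
For $k_o>1/u$ we use only that each ghost dies at most once. It must be at $o$ at time $T$ or jump there during $(T,T+1]$. These deaths contribute at most
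\[
\mu\,\hE\Big[\one_{k_o>1/u}\Big(G_T(o)+\int_T^{T+1}G_r(o')\,dr\Big)\Big]\le2wq(u)+\eps_T .
\]
Adding the two bounds proves (\ref{close}). \hfill$\square$

\medskip\noindent\emph{Proof of the Theorem.} We first note that $c\,vq(v)\le\Psi(v)\le Cvq(v)$ for $v$ below some $u_*>0$. The upper bound follows from (\ref{ek}) and (\ref{phib}). So does the lower bound if $\langle k^2\rangle=\infty$, because then $q(v)/v\to\infty$ as $v\to0$. Otherwise $\Psi(v)/v^2\to\langle k^2e_k\rangle>0$ and $q(v)/v\to\langle k^2\rangle$. In both cases $|\Psi'(v)|\le Cq(v)$.

For large $s$ take $T=\lceil\ln^\kappa s\rceil$, with $\kappa$ so large that the terms $\eps_T$ in Lemmas 2 and 3 are smaller than every power of $1/s$. By (\ref{crude}) these terms are negligible compared with any fixed power of $u$, and $q(u(r))\le Cs^{-\delta/2}$ for $r\ge s/2$. Equations (\ref{upper}) and (\ref{close}) give
\begin{equation}\label{delay}
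u(r)-u(r+1)\le C\,u(r-2T)\,q(u(r-2T))\qquad(s/2+2T\le r\le s).
\end{equation}

Put $u_j=u(s-2Tj)$. The lower bound in (\ref{crude}) forces $u_{j+1}\le2u_j$ for some $1\le j\le\ln^2s$. Whenever this inequality holds, (\ref{delay}) gives $u_j-u_{j-1}\le CTu_jq(u_j)\le u_j/2$, so it also holds for $j-1$. Descending to $j=1$ and writing $u=u(s)$, we find
\[
w\le u(s-2T)-u\le CTuq(u).
\]
Insert this into Lemma 3, apply Lemma 2, and use the bound on $\Psi'$. The result is
\begin{equation}\label{rate}
\mu[u(s)-u(s+1)]=\Psi(u)\left[1+O\big(T^6q(u)\big)\right].
\end{equation}

Let $\Theta(u)=\mu\int_u^{u_*}dv/\Psi(v)$. Over one time step, $u$ and $\Psi(u)$ change by a relative amount $O(q(u))$. Hence (\ref{rate}) gives $\Theta(u(s+1))-\Theta(u(s))=1+O(T^6q(u))$. It also gives $q(u)\le C\ln[u(s)/u(s+1)]$, so the errors telescope. Summing in unit steps from a bounded initial time and using (\ref{crude}), we obtain
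\[
\Theta(u(t))=t+O(\ln^{6\kappa+1}t).
\]
This is the first part of (\ref{main}). Since $q$ is increasing, $\Theta(u)\le C\ln(1/u)/q(u)$, and so $q(u(t))\le C\ln t/t$. The second part of (\ref{main}) now follows from (\ref{rate}). \hfill$\square$

\medskip\noindent\emph{Proof of the Corollary.} For $2<\gamma<4$ with $\gamma\ne3$, the expansion of the polylogarithm near $1$ \cite{DLMF} gives
\[
\sum_{k\ge\km}k^{-\gamma}(ky-1+e^{-ky})=\Gamma(1-\gamma)y^{\gamma-1}+\tfrac12\zeta(\gamma-2,\km)y^2+O(y^3).
\]
For $\gamma=3$ the right side is $\frac12y^2[\ln(1/y)+\frac32-\sum_{1\le k<\km}1/k]+O(y^3)$. The error bounds hold for all $y>0$, since for $y\ge1$ every term is $O(y^3)$. Set $y=uW$, average, and use (\ref{ek}). This gives
\[
\Psi(u)=au^{\gamma-1}+bu^2+O(u^3)\quad(\gamma\ne3),\qquad \Psi(u)=au^2\ln(1/u)+bu^2+O(u^3)\quad(\gamma=3).
\]
As $\Psi(v)\ge cv^2$, the cubic remainder changes the integral in (\ref{main}) by only $O(\ln t)$. Expanding the rest of the integrand, we get
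\[
\frac t\mu=\begin{cases}
\dfrac{u^{2-\gamma}}{(\gamma-2)a}+O(\ln^Ct), & 2<\gamma\le5/2,\\[2ex]
\dfrac{u^{2-\gamma}}{(\gamma-2)a}-\dfrac{b+o(1)}{(2\gamma-5)a^2}\,u^{5-2\gamma}, & 5/2<\gamma<3,\\[2ex]
\dfrac{1+\lambda^{-1}+O(\lambda^{-2})}{au\lambda},\quad\lambda=\ln\dfrac1u+\dfrac ba, & \gamma=3,\\[2ex]
\dfrac1{bu}-\dfrac{a+o(1)}{(4-\gamma)b^2}\,u^{\gamma-4}, & 3<\gamma<4 .
\end{cases}
\]
Inverting these relations and using the second part of (\ref{main}) gives the stated expansions.

It remains to check the signs. For $3<\gamma<4$ we have $\Gamma(1-\gamma)<0$ and $b=\langle k^2e_k\rangle>0$. For $5/2<\gamma<3$ we have $a>0$. Put $\beta=\gamma-2$ and $n=\km-\frac12$. Convexity gives $\zeta(\beta,\km)\le-n^{1-\beta}/(1-\beta)$ and $\sum_{k\ge\km}k^{-1-\beta}\le n^{-\beta}/\beta$. By (\ref{ek}), $b<0$ whenever
\[
\theta^3n\,\frac{\beta}{1-\beta}>3-2\theta .
\]
For $\km\ge3$, comparison with a regular tree gives $\theta\ge(\km-2)/(\km-1)$. Since $\beta>1/2$, the condition holds for $\km\ge5$. For any $\km$, lowering $\gamma$ increases $Q$ stochastically and therefore increases $\theta$. So $\theta$ is at least its positive value at $\gamma=3$, and the condition holds for $\gamma$ close enough to $3$. \hfill$\square$

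\medskip
These results separate the two effects reported in Ref.~\cite{GA2}. The CM and the UCM share the whole curve $\rho(t)$ as $N\to\infty$, so their difference is a finite-size effect. The effect of $\km$ survives in this limit, in the coefficients. At $\gamma=3$, for instance, the reaction rate carries the factor $e_\infty$, which mean-field theory sets to $1$. The walker next to the hub may step onto it before anything else happens, so
\[
\theta\le e_\infty\le1-\frac1{2\langle k\rangle}.
\]
The factor is thus below $1$ for every $\km$, and tends to $1$ as $\km\to\infty$. At this $\gamma$ the form $t\ln t$ is approached only with a relative error $\ln\ln t/\ln t$. For $3<\gamma<4$ the slope stays above $1$ at all large times, in qualitative agreement with the exponents $f>1$ measured for $\gamma<3.5$ in Ref.~\cite{GA1}.

Some questions are not answered here. We take $N\to\infty$ first, so we make no quantitative claim about the crossovers at $N=10^6$. For $\gamma\le5/2$ we bound the first correction but do not identify it. For $5/2<\gamma<3$ and $\km\le4$, the coefficient $b$ is given by (\ref{ab}), but we have determined its sign only for $\gamma$ near $3$.

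To summarize, on an infinite network the $A+A\to0$ reaction follows the equation $\mu\dot u=-\Psi(u)$ up to a polylogarithmic shift in time. Its asymptotic exponent depends neither on the choice between the CM and the UCM nor on $\km$. For $5/2<\gamma<4$ the local slope has an explicit, slowly decaying correction, and $\km$ acts on the density through the return and avoidance probabilities that determine the coefficients $a$ and $b$.

\end{document}
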